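# The large-isospin limit of the Hubbard model and its first quantum correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous treatment of the large-isospin expansion that arises from the unconstrained representation of the electron. At half filling, for every $U>0$, the free energy at isospin $q$ is the Falicov–Kimball chessboard energy plus the free energy of a Heisenberg antiferromagnet with an explicit exchange constant. The error per site is $O((T+1/q)^2)$, uniformly in the volume. In two or more dimensions, Néel correlations extend to distances of order $q$. Away from half filling we show that the mean-field theory is not the Falicov–Kimball model, and we compute its compressibility at the half-filled point.

---

Outside the regimes of weak and strong coupling, few controlled approximations are available for the Hubbard model

$$H_H=-t\sum_{i,j,s}\Lambda_{ij}c^\dagger_{i,s}c_{j,s}+U\sum_i n_{i,\uparrow}n_{i,\downarrow}.\tag{1}$$

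Here $t,U>0$, and $\Lambda$ is the adjacency matrix of a periodic cube in $d\ge1$ dimensions, with even side $L\ge4$ and $M=L^d$ sites. We set $\epsilon_i=+1,-1$ on the sublattices $A,B$, and write bonds as $\ell=\langle ij\rangle$ with $i\in A$.

Angelucci [1] found an expansion parameter unrelated to $U/t$. His representation amounts to writing the four Majorana components of the electron as $a_i$ and $\vec\sigma_i b_i$, where $a_i,b_i$ belong to one spinless fermion and $a_i^2=b_i^2=1$. He then promoted $\vec\sigma_i/2$ to an isospin $\vec Q_i$ of length $q$. In units of $4q^2$, and without the constant $-\mu M$, the resulting grand-canonical Hamiltonian is

$$H_q=\frac{it}{2}\sum_{\langle ij\rangle}\Big(a_ia_j+\frac{\vec Q_i\cdot\vec Q_j}{q^2}\,b_ib_j\Big)+\sum_i\Big(m+h\frac{Q_i^z}{q}\Big)n_i .\tag{2}$$

Here $n_i=(1+ib_ia_i)/2$, $m=U/2$ and $h=\mu-U/2$. The couplings $U,\mu$, called $U_0,\mu_0$ in Ref. [1], are held fixed as $q$ varies, and $q=\frac12$ is the model (1). By counting powers of $q$, Angelucci argued that $q=\infty$ gives the Falicov–Kimball (FK) model, whose down electrons are immobile. He proposed that corrections be added systematically.

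Equivalent representations were used later in Ref. [2]. The recent semiclassical scheme of Yamasaki *et al.* [3] has separate classical vectors for spin and pseudospin, and was tested on one and two sites. On the rigorous side, the half-filled FK model is known to have a chessboard ground state [4]. Lieb's classical limit for spins [5] has an error of order $1/q$, as large as the correction sought here. Miyao's comparison of the Hubbard and Heisenberg models [6] and the proof of Néel order by Mishra and Senthilkumar [7] both require large $U/t$. To our knowledge, neither the ground state of (2) at $q=\infty$ nor any correction to it has been determined.

To state the results, let $K=t\Lambda$, $\phi(x)=\sqrt{m^2+x^2}$, and

$$E_0=\frac12{\rm Tr}\,[m-\phi(K)],\qquad J=\frac1{4dM}{\rm Tr}\frac{K^2}{\phi(K)},\qquad \nu=\frac1{2M}{\rm Tr}\Big[1-\frac m{\phi(K)}\Big].\tag{3}$$

The number $E_0$ is the FK chessboard energy. Both $J$ and $\nu$ are bounded away from zero uniformly in $L$. We also introduce

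$$H_J=J\sum_{\langle ij\rangle}\Big(1+\frac{\vec Q_i\cdot\vec Q_j}{q^2}\Big).\tag{4}$$

We write $F[H]=-T\ln{\rm Tr}\,e^{-H/T}$, and $E[H]$ for its value at $T=0$. Positive constants such as $C,c,h_0$ depend only on $d,t,U$. We prove three statements.

*i)* At $h=0$, for all $T\ge0$, $q$ and $L$,

$$-CM\,(T+1/q)^2\le F[H_q]-E_0-F[H_J]\le0 .\tag{5}$$

*ii)* At $h=0$ and for $d\ge2$, every ground state of $H_q$ satisfies

$$\frac1M\sum_i\epsilon_i\epsilon_{i+x}\frac{\langle\vec Q_i\cdot\vec Q_{i+x}\rangle}{q^2}\ge1-C\Big(\frac1q+\frac{|x|^2}{q^2}\Big).\tag{6}$$

*iii)* For $|h|\le h_0$ the FK ground-state energy, normalized as in (2), equals $E_0$. In contrast,

$$\Big|\frac{E[H_q]-E_0}{M}+\frac{\nu^2h^2}{8dJ}\Big|\le C\Big(|h|^3+\frac1q\Big).\tag{7}$$

The correction in (5) is really of order $1/q$ at $T=0$, since

$$-\frac{J}{2q}\le\frac{E[H_J]}M\le-\frac{J}{2q}\big(\sqrt{4d^2+1}-2d\big).$$

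The left side is Anderson's bound [8]. For the right side, cover the lattice with dimers in the state $\cos\theta|q,-q\rangle-\sin\theta|q-1,1-q\rangle$. The energy per dimer is at most $(J/q)(4d\sin^2\theta-\sin2\theta)$, which we minimize over $\theta$.

We begin by identifying the limit $q\to\infty$. Let $H(\Omega)$ be (2) with $\vec Q_i/q$ replaced by a unit vector $\vec\Omega_i$, and put

$$\vec u_i=\epsilon_i\vec\Omega_i,\qquad g_{ij}=\vec u_i\cdot\vec u_j,\qquad y_\ell=1-g_\ell\in[0,2],\qquad m_i=m+h\Omega_i^z .$$

The Néel configurations are those with $y\equiv0$. Collect the $a_i$ on $A$ and the $b_i$ on $B$ in a column $\xi$, and the other Majorana operators in $\xi'$. Then

$$H(\Omega)=\frac12\sum_im_i+\frac i2\,\xi^TX\xi',\qquad X=\begin{pmatrix}-m_A&K_{AB}\\(K\circ g)_{BA}&m_B\end{pmatrix},\tag{8}$$

where $\circ$ is the entrywise product and $m_A,m_B$ are diagonal. In terms of the singular values $\sigma_k$ of $X$, the fermionic free energy is

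$$F(\Omega)=\frac12\sum_im_i-\frac12\sum_k\sigma_k-T\sum_k\ln(1+e^{-\sigma_k/T}).$$

Suppose that every $\vec\Omega_i$ lies at a pole, $\Omega_i^z=1-2n_{i,\downarrow}=\pm1$. Changing the signs of some rows and columns then turns $X$ into $K+Un_\downarrow-\mu$. Thus the FK model is the restriction of $H(\Omega)$ to the poles.

Let $|\Omega\rangle$ be the product of spin coherent states, and define

$$d\lambda=\prod_i\frac{2q+1}{4\pi}\,d\Omega_i,\qquad {\rm Op}\,f=\int f(\Omega)\,|\Omega\rangle\langle\Omega|\,d\lambda,\qquad\kappa=(1+1/q)^2 .$$

Since $\vec Q_i=(q+1)\,{\rm Op}\,\vec\Omega_i$ [5], we have

$$\langle\Omega|H_q|\Omega\rangle=H(\Omega),\qquad H_q={\rm Op}\,H(\sqrt\kappa\,\Omega).\tag{9}$$

Write $F^\kappa(\Omega)=F(\sqrt\kappa\,\Omega)$. For a state $\varrho$ with isospin marginal $\varrho_Q$, set $\langle\Omega|\varrho|\Omega\rangle=P(\Omega)\varrho_\Omega$ with ${\rm Tr}\varrho_\Omega=1$. The Gibbs principle gives

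$${\rm Tr}\varrho H_q\ge\int P\,[F^\kappa+TS(\varrho_\Omega)]\,d\lambda .$$

By strong subadditivity [9], measuring the isospins cannot lower the conditional entropy of the fermions, so $\int PS(\varrho_\Omega)\,d\lambda\ge S(\varrho)-S(\varrho_Q)$. Hence

$${\rm Tr}\varrho H_q-TS(\varrho)\ge{\rm Tr}\varrho_Q\,{\rm Op}F^\kappa-TS(\varrho_Q).\tag{10}$$

Combining this with ${\rm Tr}\,e^{-{\rm Op}f/T}\le\int e^{-f/T}d\lambda$ [5] gives ${\rm Tr}\,e^{-H_q/T}\le\int e^{-F^\kappa/T}d\lambda$. Jensen's inequality, applied to $|\Omega\rangle$ times the eigenvectors of $H(\Omega)$, gives the reverse bound with $F$ in place of $F^\kappa$. Estimating $\|H(\sqrt\kappa\,\Omega)-H(\Omega)\|$, we obtain

$$0\le-T\ln\!\int e^{-F(\Omega)/T}d\lambda-F[H_q]\le\frac{M(2dt+|h|)}q .\tag{11}$$

The mean-field theory is therefore $H(\Omega)$ with the isospins ranging over the whole sphere.

The main step is a lower bound on $F^\kappa$ that holds for all configurations and has the exact slope at the Néel state. Until further notice $h=0$. We show that there are $T_0>0$ and an integer $r\ge2$ such that, for $1\le\kappa\le2$ and $T\le T_0$,

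$$F^\kappa(\Omega)\ge E_0-(\kappa-1)dMJ+J'\sum_\ell p(y_\ell)-CM\,[T^2+(\kappa-1)^2].\tag{12}$$

Here $J'$ is the value of $J$ at hopping $\kappa t$, and

$$p(y)=\frac2r\Big[1-\Big(1-\frac y2\Big)^r\Big],\qquad \max\Big(\frac yr,\;y-\frac{ry^2}4\Big)\le p(y)\le\frac{y}{1+(r-1)y/4}.\tag{13}$$

The lower bounds on $p$ follow from concavity and Taylor's formula. The upper bound follows from $p'(y)\le e^{-(r-1)y/2}$ and $1-e^{-x}\le x/(1+x/2)$.

Put $K'=\kappa K$ and $K_g=K'\circ g$. We first use the concavity argument of Ref. [4], keeping a remainder. The diagonal blocks of $XX^T$ are $m^2+(K^2)_{AA}$ and $m^2+(K_g^2)_{BB}$, and the off-diagonal block is $m(K-K_g)_{AB}$. With $\rho=m+4dt\ge\|X\|$, the function $\sqrt x+x^2/8\rho^3$ is concave on $[0,\rho^2]$. Its trace can only increase when the off-diagonal blocks are deleted. At $T=0$ this gives

$$F^\kappa\ge\frac{E_0(t)+E_0(\kappa t)}2+\frac\Delta4+2c_0\sum_\ell(1-\kappa g_\ell)^2,\qquad c_0=\frac{m^2t^2}{16\rho^3},\tag{14}$$

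where

$$\Delta=\sum_iw_i,\qquad w_i=\phi(K')_{ii}-\phi(K_g)_{ii}.$$

To include the temperature, compare $X$ with $K-m\epsilon$, whose singular values are at least $m$. By Mirsky's inequality [10], the sum of squared differences of the ordered singular values is at most $t^2\sum_\ell(1-\kappa g_\ell)^2$. So at most $4t^2m^{-2}\sum_\ell(1-\kappa g_\ell)^2$ of the $\sigma_k$ lie below $m/2$. For small $T_0$, their thermal contribution is absorbed by half of the last term in (14). The other $\sigma_k$ contribute no less than $-MTe^{-m/2T}\ge-CMT^2$.

We also have $t\,dE_0/dt=-2dMJ$ and $(1-\kappa g)^2\ge y^2/2-(\kappa-1)^2$. Thus (12) reduces to

$$\frac\Delta4+\frac{c_0}2\sum_\ell y_\ell^2\ge J'\sum_\ell p(y_\ell).\tag{15}$$

A Taylor expansion does not suffice for (15), because some bonds may be far from antiparallel. We combine it with a localized form of Berezin's trace inequality for compressions [11].

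Define the isometry $Ve_i=e_i\otimes\vec u_i$ and let $\mathsf K=K'\otimes1_3$, so that $K_g=V^T\mathsf KV$. The matrix $\Gamma=\mathsf KV-VK_g$ satisfies

$$V^T\Gamma=0,\qquad\|\Gamma e_j\|^2=\kappa^2t^2\sum_{i\sim j}(1-g_{ij}^2).$$

Let $R=(z-K_g)^{-1}$ and $\mathsf R=(z-\mathsf K)^{-1}$. The identity $\mathsf RV-VR=\mathsf R\Gamma R$ and its transpose give $V^T\mathsf RV-R=R\Gamma^T\mathsf R\Gamma R$. Moreover, $V^T\phi(\mathsf K)V$ has the same diagonal as $\phi(K')$. Hence, for any positive diagonal matrix $\chi$ and $\Gamma_\chi=\Gamma\chi^{1/2}$,

$$\sum_i\chi_iw_i=\oint\phi(z)\,{\rm Tr}\big[\chi^{-1/2}R\chi R\chi^{-1/2}\;\Gamma_\chi^T\mathsf R\,\Gamma_\chi\big].\tag{16}$$

Here $\oint$ denotes $(2\pi i)^{-1}\int dz$ along the contour at distance $m/2$ from $[-4dt,4dt]$. The function $\phi$ is analytic on and inside this contour.

Suppose that $\ln\chi$ changes by at most $\delta$ across each bond. For small $\delta$, conjugation by $\chi^{\pm1/2}$ changes $K_g$, and hence $R$, by $O(\delta)$ in norm. The first factor in the trace can then be replaced by $R^2$, with an error $O(\delta)\|\Gamma_\chi\|_2^2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

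In eigenbases of $\mathsf K$ and $K_g$, with eigenvalues $x$ and $x'$, what remains is

$$\sum_{x,x'}|(\Gamma_\chi)_{xx'}|^2\oint\frac{\phi(z)}{(z-x)(z-x')^2}.$$

Each integral is a second divided difference of $\phi$, so it is at least $\frac12\min_{|x|\le4dt}\phi''(x)>0$. For all sufficiently small $\delta$ we conclude that

$$\sum_i\chi_iw_i\ge c\sum_\ell\chi_\ell\,(1-g_\ell^2),\tag{17}$$

where $\chi_\ell$ is the value of $\chi$ at the $A$ end of $\ell$. Below, $|i-\ell|$ is the graph distance from $i$ to that end.

For the Taylor expansion, write $K_g=K'-Y$ with $Y=K'\circ y$, and let $R_0=(z-K')^{-1}$. Then

$$R_0-R=R_0YR_0-R_0YRYR_0 .$$

The same conjugation argument with an exponential weight [12] gives $|(R_0)_{ij}|\le Ce^{-\alpha|i-j|}$ on the contour, for some $\alpha>0$. The $ii$ entry of the last term is at most $C\|YR_0e_i\|^2$ in modulus. Therefore

$$\Big|w_i-\sum_\ell\Theta_{i\ell}y_\ell\Big|\le C\sum_\ell e^{-\alpha|i-\ell|}y_\ell^2,\qquad|\Theta_{i\ell}|\le Ce^{-\alpha|i-\ell|},\qquad\sum_i\Theta_{i\ell}=4J',\tag{18}$$

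with $\Theta$ independent of $\Omega$. The last identity holds because the sum equals $2\kappa t\,\phi'(K')_\ell$ and all bonds are equivalent.

We now choose the weight according to the configuration. The case $y\equiv0$ being trivial, set

$$\chi_i=\min\Big(1,\;\eta^{-1}\max_\ell e^{-\delta|i-\ell|}y_\ell\Big),\qquad\delta\le\alpha/2,\quad\eta>0 .$$

Apply (17) to $\sum_i\chi_iw_i$ and (18) to $\sum_i(1-\chi_i)w_i$. Three observations control the result. First, slow variation of $\chi$ gives $\sum_i\chi_i\Theta_{i\ell}=\chi_\ell[4J'+O(\delta)]$. Second, $\chi_i<1$ implies $y_\ell\le e^{\delta|i-\ell|}\min(y_\ell,\eta)$ for every $\ell$. Third, $1-g^2+y^2=2y$. It follows that the left side of (15) is at least

$$\sum_\ell y_\ell\Big[J'(1-\chi_\ell)+(2c_1-C\delta)\chi_\ell-C\min(y_\ell,\eta)\Big],\tag{19}$$

where $c_1\le J'$ and $C$ do not depend on $\delta$ or $\eta$. Fix $\delta$ and $\eta$ so that $C\delta\le c_1$ and $C\eta\le c_1/2$. The bracket is then at least $c_1/2$, and also at least $J'(1-\chi_\ell)-Cy_\ell$.

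Call a bond good if $y_\ell<\eta'$ and bad otherwise, with $\eta'$ still to be chosen. Bounding the maximum in $\chi$ by a sum, and using $2yy'\le y^2+y'^2$ for pairs of good bonds, we get

$$\sum_{\rm good}y_\ell\chi_\ell\le C\Big(\sum_{\rm good}y_\ell^2+\eta'\sum_{\rm bad}y_\ell\Big),$$

with $C$ independent of $\eta'$. For small $\eta'$, the expression (19) is thus at least

$$\sum_{\rm good}(J'y_\ell-C_1y_\ell^2)+\frac{c_1}4\sum_{\rm bad}y_\ell ,$$

and we may also require $C_1\eta'\le J'/2$. By the upper bound in (13), each term is at least $J'p(y_\ell)$ once $r$ is large. This proves (15), and hence (12). At $\kappa=1$ and $T=0$ it shows that the Néel configurations are the only classical ground states, for every $U>0$.

We turn to statement *i)*. At $y\equiv0$ the fermions have a unique gapped ground state of energy $E_0$. In that state $\langle\frac{it}2b_ib_j\rangle=J$, by (14) and (18) or directly from (8). Its product with the Gibbs state of $H_J$ is a trial state that gives the upper bound in (5).

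The lower bound is trivial if $q<3$ or $T>T_0$, because the fermionic energy and entropy are $O(M)$. Otherwise $\kappa\le2$, and (10) and (12) give

$$F[H_q]\ge E_0-(\kappa-1)dMJ+F[H_R]-CM(T+1/q)^2,\qquad H_R=J'\sum_\ell{\rm Op}\,p(y_\ell).\tag{20}$$

The function $p$ was chosen so that $H_R$ is reflection positive. A reflection-positive comparison system, exponential tilts and spin measurements also appear, in other forms, in Ref. [7].

Up to a constant, $-p$ is a polynomial in $g$ with positive coefficients. Rotate the $B$ isospins by $\pi$ about the $y$ axis. The operator ${\rm Op}$ of a monomial in $\vec\Omega$ is real or imaginary according to the parity of its degree in $\Omega^y$. So $H_R$ becomes a constant plus $-\sum_{\langle ij\rangle}\sum_aO_i^aO_j^a$, where each $O^a$ is a real symmetric or real antisymmetric matrix. One of them is $O^1=(2^{1-r}J')^{1/2}Q^z/(q+1)$.

For such Hamiltonians, Gaussian domination [13] states that adding $\sum_\ell[f_\ell(O_i^1-O_j^1)+f_\ell^2/2]$, with real $f_\ell$, cannot lower the free energy. In the original frame, let $N_i=\epsilon_iQ_i^z/(q+1)$ and $D_\ell=N_i-N_j$. Then

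$$F\Big[H_R+\sum_\ell f_\ell D_\ell\Big]\ge F[H_R]-C\sum_\ell f_\ell^2 .\tag{21}$$

We convert this static bound into an equal-time bound on $D=D_\ell$. Each bond term of $H_R$ is a sum of at most $(2r+1)^2$ uniformly bounded pieces. Each piece shifts $Q_i^z$ and $Q_j^z$ by definite integers of modulus at most $r$. For $|\theta|\le q$, the Hermitian part of $H_\theta=e^{\theta D}H_Re^{-\theta D}$ therefore differs from $H_R$ by at most $C\theta^2/q^2$ in norm.

Let $\beta=1/T$, $\tau_0=\min(\beta/2,q)$ and $|s|\le q$. Let $\theta(\tau)$ go linearly from $s$ to $0$ on $[0,\tau_0]$, remain zero, and go linearly to $-s$ on $[\beta-\tau_0,\beta]$. With $\theta_k=\theta(k\beta/n)$ we have the telescoping identity

$$e^{sD}e^{-\beta H_R}e^{sD}=\prod_{k=0}^{n-1}e^{-\beta H_{\theta_k}/n}\,e^{-(\theta_{k+1}-\theta_k)D}.$$

As $n\to\infty$, the two factors with the same $k$ can be merged into one exponential. Apply Hölder's inequality for Schatten norms, then $\|e^Z\|_n\le\|e^{(Z+Z^\dagger)/2}\|_n$ [10], and then (21). In the Gibbs state of $H_R$ this gives

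$$\ln\langle e^{2sD}\rangle_R\le C\int_0^\beta\Big(\dot\theta^2+\frac{\theta^2}{q^2}\Big)d\tau\le Cs^2(T+1/q).\tag{22}$$

The choice $s=\pm(T+1/q)^{-1/2}$ yields $\langle D^4\rangle_R\le C(T+1/q)^2$.

In an eigenstate of $Q^z$ with eigenvalue $q_z$, the coherent-state distribution of $(1+\Omega^z)/2$ is the beta distribution with parameters $q\pm q_z+1$. Hence $\Omega^z$ has mean $q_z/(q+1)$ and fourth central moment $O(q^{-2})$, uniformly in $q_z$. This gives ${\rm Op}\,(\Omega_i^z+\Omega_j^z)^4\le8D^4+C/q^2$. Since $2y_\ell=|\vec\Omega_i+\vec\Omega_j|^2$ and $H_R$ is rotation invariant,

$$\langle{\rm Op}\,y_\ell^2\rangle_R\le C(T+1/q)^2 .\tag{23}$$

Finally, (13) and $|J'-J|\le C/q$ imply

$$H_J+(\kappa-1)dMJ-H_R=\sum_\ell{\rm Op}\,[\kappa Jy_\ell-J'p(y_\ell)]\le C\sum_\ell{\rm Op}\,[y_\ell^2+q^{-2}].$$

Using the Gibbs state of $H_R$ as a trial state for $H_J$, we find

$$F[H_J]+(\kappa-1)dMJ\le F[H_R]+CM(T+1/q)^2 .\tag{24}$$

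Together with (20) this proves (5). The case $T=0$ follows by continuity.

For statement *ii)* we may again assume $q\ge3$. Let $\varrho_Q$ be the marginal of a ground state of $H_q$. Equations (10), (12), (24) and the upper bound in (5) give

$${\rm Tr}\varrho_QH_R-E[H_R]\le CM/q^2 .$$

Let $\hat N_k=M^{-1/2}\sum_jN_je^{ik\cdot j}$ and $\omega_k^2=2\sum_{a=1}^d(1-\cos k_a)$. Optimizing over $f$ in (21) at $T=0$ shows that every state satisfies

$$\langle H_R\rangle-E[H_R]\ge c\sum_k\omega_k^2\,|\langle\hat N_k\rangle|^2 .$$

Take a set $\mathcal K=-\mathcal K$ of nonzero wave vectors. Measure the corresponding commuting real modes of $N$, with independent Gaussian errors of variance $1/q\omega_k$. The Kraus operators are the square roots of the Gaussian densities.

Averaged over outcomes, a matrix element that changes $N$ by $\delta N$ is multiplied by $\exp(-\frac q8\sum_{\mathcal K}\omega_k|\delta\hat N_k|^2)$. For the pieces of $H_R$ we have $|\delta\hat N_k|^2\le C/Mq^2$. The mean energy therefore rises by at most $C\sum_{\mathcal K}\omega_k/q$.

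The mean conditional variance of $\hat N_k$ cannot exceed the variance of the measurement error. Thus the average of $|\langle\hat N_k\rangle|^2$ over outcomes is at least $\mathcal S_k-1/q\omega_k$, where $\mathcal S_k={\rm Tr}\varrho_Q|\hat N_k|^2$. Applying the preceding energy inequality to each conditional state gives

$$\sum_{k\in\mathcal K}\omega_k^2\,\mathcal S_k\le C\Big(\frac M{q^2}+\frac1q\sum_{k\in\mathcal K}\omega_k\Big).\tag{25}$$

Use (25) on the set $0<|x|\omega_k\le1$ and on each shell $2^{j-1}<|x|\omega_k\le2^j$, $j\ge1$. Since $1-\cos k\cdot x\le C\min(1,|x|^2\omega_k^2)$, summation gives

$$\frac1M\sum_i\langle(N_i-N_{i+x})^2\rangle\le C\Big(\frac{|x|^2}{q^2}+\frac1{qM}\sum_{k\ne0}\frac1{\omega_k}\Big).$$

For $d\ge2$ the quantity $M^{-1}\sum_{k\ne0}\omega_k^{-1}$ is bounded. The same estimate holds for the other two axes. Adding the three and using $\vec Q_i^{\,2}=q(q+1)$ proves (6).

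We now allow $h\ne0$ and work at $T=0$. By (11), statement *iii)* is a question about the classical energy. Let $\mathcal E(y,v)$ be the fermionic ground-state energy with bond variables $y_\ell$ and masses $m+v_i$. It is concave in $(y,v)$, because the Hamiltonian is affine in these variables. We first show that, for $|v_i|\le m/2$,

$$\mathcal E(0,v)\ge E_0+\nu\sum_iv_i-C\sum_{\langle ij\rangle}(v_i+v_j)^2 .\tag{26}$$

Along the path $sv$, $0\le s\le1$, the matrix in (8) is $X_s=K-m\epsilon-s\epsilon v$. It is symmetric and has no eigenvalue in $(-m/2,m/2)$. The first derivative of the energy at $s=0$ is $\nu\sum_iv_i$. The second derivative, in an eigenbasis of $X_s$, is

$$-2\sum_{x>0>x'}\frac{|(\epsilon v)_{xx'}|^2}{x-x'}=-2\sum_{x>0>x'}\frac{|[K,\epsilon v]_{xx'}|^2}{(x-x')^3}\ge-\frac{2t^2}{m^3}\sum_{\langle ij\rangle}(v_i+v_j)^2 ,$$

where we used $[X_s,\epsilon v]=[K,\epsilon v]$. This proves (26).

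Take $v=\frac m2\,{\rm sgn}(h)\,\Omega^z$ and $s=2|h|/m\le1$. By concavity, the energy $E(\Omega)=\mathcal E(y,sv)$ is at least $(1-s)\mathcal E(y,0)+s\,\mathcal E(y,v)$. Bound the first term by (12) with $\kappa=1$. Bound the second by $\mathcal E(y,v)\ge\mathcal E(0,v)-\frac t2\sum_\ell y_\ell$ and (26). Since $|\Omega_i^z+\Omega_j^z|\le\sqrt{2y_\ell}$, the result is

$$E(\Omega)-E_0\ge\sum_\ell\Big[(1-s)Jp(y_\ell)-C|h|y_\ell-\frac{\nu|h|}{2d}\,|\Omega_i^z+\Omega_j^z|\Big].\tag{27}$$

On the poles, $|\Omega_i^z+\Omega_j^z|=y_\ell$. Since $p(y)\ge y/r$, every term is nonnegative for small $h$. The chessboard has energy exactly $E_0$, because $h$ merely shifts the spectrum of $K-m\epsilon$ within its gap. This proves the FK part of *iii)*.

On the sphere, the same bound on $p$ shows that a term of (27) can be negative only if $y_\ell\le Ch^2$. By (13), such a term is at least

$$J(1-C|h|)\,y_\ell-\frac{\nu|h|}{2d}\sqrt{2y_\ell}\ge-\frac{\nu^2h^2}{8d^2J}\,(1+C|h|).$$

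Summing over the $dM$ bonds gives the lower bound in (7).

For the upper bound, take the canted configuration $\vec\Omega_i=(\epsilon_i\sqrt{1-\gamma^2},0,\gamma)$ with $\gamma^2\le\frac12$. A singular value decomposition of $K_{AB}$ splits $X$ into $2\times2$ blocks, and

$$E(\Omega)=\frac12{\rm Tr}\Big[m+h\gamma-\sqrt{(m+h\gamma)^2+(1-\gamma^2)^2K^2}\Big].\tag{28}$$

For $\gamma=O(h)$ this equals $E_0+M(\nu h\gamma+2dJ\gamma^2)+O(Mh^4)$. The choice $\gamma=-\nu h/4dJ$ completes the proof of (7).

The argument leading to (14) also gives the ground-state energy of the semiclassical model of Ref. [3] at $\mu=U/2$, on a lattice of any size. By Eqs. (15), (30), (31) and (46) of that work, its hopping is obtained by compressing the four Majorana components at each site through an isometry $\mathbb R^2\to\mathbb R^4$. With our additive constant, its energy is $mM/2-\frac14{\rm Tr}|\mathcal A+m\mathcal J|$. Here $\mathcal A$ is the compressed antisymmetric hopping matrix, and $\mathcal J$ is an on-site antisymmetric matrix with $\mathcal J^2=-1$.

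The cross terms in $|\mathcal A+m\mathcal J|^2$ join opposite sublattices. Deleting them, and then using ${\rm Tr}\,\phi(V^TZV)\le{\rm Tr}\,V^T\phi(Z)V$ for an isometry $V$ and Hermitian $Z$ [11], gives

$${\rm Tr}|\mathcal A+m\mathcal J|\le{\rm Tr}\,\phi(i\mathcal A)\le2\,{\rm Tr}\,\phi(K).$$

The minimum over both classical vectors is therefore $E_0$. It is attained by the FK chessboard, which is one of the configurations of that model.

The FK model is thus the correct starting point for the ground-state energy at half filling, and Eq. (5) supplies the first correction at every $U>0$. For large $U$ one has $J\simeq t^2/U$, so that (4) at $q=\frac12$ has the usual superexchange constant $4t^2/U$. Away from half filling the identification made in Ref. [1] fails. The count $Q_-=O(\sqrt q)$ assumes that the isospins stay near the poles, whereas the chemical potential acts as a uniform field $\nu h$ that drives them toward the equator. The FK plateau is then replaced by a compressibility $\nu^2/4dJ$.

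These results concern large $q$, and our constants deteriorate as $U\to0$. They do not control the physical value $q=\frac12$. Equation (6) also stops short of long-range order at fixed $q$, which we leave open.

**References**

[1] A. Angelucci, *Effective lattice actions for correlated electrons*, arXiv:cond-mat/9412087 (1994).

[2] S. Östlund and M. Granath, Phys. Rev. Lett. **96**, 066404 (2006); B. Kumar, Phys. Rev. B **77**, 205115 (2008).

[3] Y. Yamasaki, H. Suwa, C. D. Batista, and S. Hoshino, *Semiclassical representation of the Hubbard model*, arXiv:2604.02769 (2026).

[4] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986); U. Brandt and R. Schmidt, Z. Phys. B **63**, 45 (1986).

[5] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[6] T. Miyao, *Hubbard–Heisenberg thermodynamic comparison at half filling in a fixed staggered field*, arXiv:2605.30663 (2026).

[7] A. Mishra and A. Senthilkumar, *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527 (2026).

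[8] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[9] E. H. Lieb and M. B. Ruskai, J. Math. Phys. **14**, 1938 (1973).

[10] R. Bhatia, *Matrix Analysis* (Springer, New York, 1997), Chaps. III, IV and IX.

[11] F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972).

[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[13] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978), Lemma 4.1 and Theorem 4.2.
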